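\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\Area{\mbox{\sl Area}}
\newcommand\Alog{\mbox{\sl Area}_{\log}}
\newcommand\Vol{\mbox{\sl Vol}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Ex{\mathsf E}
\newcommand\ep{\varepsilon}
\newcommand\Ga{\Gamma}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\numberwithin{equation}{section}

\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}

\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}

\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{exa}[equation]{Example.}

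\begin{document}
\title{\large Non-backtracking random walks and isoperimetry of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\rho(Q)$ be the exponential decay rate of the transition probabilities
of non-backtracking random walk on a connected, locally finite graph $X$
with all degrees at least $2$. {\sc Ortner and Woess} showed that
$\rho(Q)=1$ characterizes amenability when the degrees are bounded and small
cycles are dense. We determine when $\rho(Q)=1$ for every $X$. To this end
we introduce an isoperimetric constant $\ka$, defined by the finite
subgraphs without leaves, and prove the Cheeger inequality
$c\min\{\ka,\ka^2\}\le-\log\rho(Q)\le\ka$ with an absolute constant $c>0$.
The upper bound is attained, and the lower bound is optimal up to the value
of $c$. It follows that the amenability criterion needs neither a degree
bound nor any assumption on cycles, as long as the paths of vertices of
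degree $2$ have bounded length. Without that last condition it can fail.
\end{abstract}
\maketitle

\markboth{\sf Non-backtracking random walks and isoperimetry}
{\sf Non-backtracking random walks and isoperimetry}
\baselineskip 15pt

\section{Introduction and results}\label{intro}

Throughout this paper, $X$ is a connected, locally finite graph in which
every vertex has degree at least $2$. Multiple edges and loops are
permitted, and $X$ also stands for the vertex set. Each edge, loops
included, has two orientations $e$ and $\check e$. The set of oriented
edges is $E$, an edge $e\in E$ runs from $e^-$ to $e^+$, and
$d_x=\deg(x)$ is the number of $e\in E$ with $e^+=x$. The notation
$e\to f$ means that $f^-=e^+$ and $f\ne\check e$. A \emph{non-backtracking
walk} of length $n$ is a sequence $e_1\to\dots\to e_n$, or a single vertex
if $n=0$. It is \emph{closed} if $n\ge1$ and $e_n\to e_1$.

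\emph{Non-backtracking random walk} (NBRW) is the Markov chain on $E$ whose
transition matrix $Q_E$ has the entries
$$
q_E(e,f)=\frac{1}{\deg(e^+)-1}\quad\mbox{if } e\to f\,,\qquad
q_E(e,f)=0\quad\mbox{otherwise.}
$$
This matrix is doubly stochastic. Let $q_E^{(n)}(e,f)$ be the entries of its
$n$-th power. If the first edge is chosen uniformly among those starting
at $x$, then the probability to be at the vertex $y$ after $n\ge1$ steps is
$$
q^{(n)}(x,y)=\frac1{\deg(x)}\sum_{e^-=x,\;f^+=y}q_E^{(n-1)}(e,f)\,.
$$
Although $Q_E$ need not be irreducible, these probabilities have a common
rate of decay.

\begin{lem}\label{radius}
The number $\rho(Q)=\limsup_n q^{(n)}(x,y)^{1/n}$ is the same for all
$x,y\in X$, and
$$
\rho(Q)=\sup\bigl\{q_E^{(n)}(e,e)^{1/n}: e\in E,\ n\ge1\bigr\}\,.
$$
\end{lem}

For finite $F\subset X$, let $\Vol(F)$ be the sum of the degrees of its
elements, and let $\Area(F)$ be the number of non-oriented edges between $F$
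and its complement. Let $\iota(X)$ be the infimum of $\Area(F)/\Vol(F)$ over
all non-empty finite $F$. Then $X$ is \emph{amenable} if $\iota(X)=0$.

The main theorem of {\sc Ortner and Woess} \cite[Thm.~1.7]{OW} says that
amenability is equivalent to $\rho(Q)=1$ under two hypotheses: the degrees
are bounded, and \emph{small cycles are dense}, meaning that all balls of
some fixed radius contain a cycle. Our aim is to decide whether $\rho(Q)=1$,
and to estimate $\rho(Q)$, without any hypothesis. This calls for a
different isoperimetric constant.

We identify a finite subgraph $H$ with its set of oriented edges, that is,
with a finite subset of $E$ which is invariant under reversal. Thus
$|H|=\sum_x\deg_H(x)$, where $\deg_H(x)=|\{e\in H:e^+=x\}|$. A \emph{leaf}
of $H$ is a vertex with $\deg_H(x)=1$, and $H$ is \emph{leafless} if there
is none.

\begin{dfn}\label{kappa}
The \emph{logarithmic area} of a finite leafless subgraph $H$ is
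$$
\Alog(H)=\sum_{x:\,\deg_H(x)\ge2}\deg_H(x)\,
\log\frac{\deg(x)-1}{\deg_H(x)-1}\,.
$$
The \emph{leafless isoperimetric constant} of $X$ is
$$
\ka(X)=\inf\left\{\frac{\Alog(H)}{|H|}:
H\ \mbox{finite, non-empty and leafless}\right\},
$$
with $\ka(X)=\infty$ if $X$ is a tree.
\end{dfn}

Only vertices at which $H$ omits some edge of $X$ contribute to
$\Alog(H)$. Our main result is the following Cheeger inequality.

\begin{thm}\label{cheeger}
There is an absolute constant $c>0$ such that for every connected, locally
finite graph $X$ with all degrees at least $2$,
$$
c\,\min\bigl\{\ka(X),\ka(X)^2\bigr\}\;\le\;-\log\rho(Q)\;\le\;\ka(X)\,.
$$
In particular, $\rho(Q)=1$ if and only if $\ka(X)=0$.
\end{thm}

Call a path \emph{bare} if its vertices are distinct and all have degree $2$
in $X$. Long bare paths turn out to be the only obstruction to the
amenability criterion.

\begin{thm}\label{amenable}
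{\rm (a)} If $\rho(Q)=1$ then $X$ is amenable.\\[4pt]
{\rm (b)} If the bare paths of $X$ have bounded length, in particular if
all degrees are at least $3$, then $X$ is amenable if and only if
$\rho(Q)=1$.
\end{thm}

A graph with arbitrarily long bare paths is obviously amenable. Hence an
arbitrary $X$ is amenable precisely when $\rho(Q)=1$ or $X$ has arbitrarily
long bare paths. Dense small cycles exclude such paths, so that (b)
contains the theorem of \cite{OW}.

When the degrees are bounded, the condition $\ka(X)=0$ can be expressed in
terms of ordinary area and volume, whether or not there are long bare paths.

\begin{thm}\label{bounded}
Let $X$ have bounded degrees. Then $\rho(Q)=1$ if and only if there are
non-empty finite sets $F_n\subset X$, each inducing a subgraph with all
degrees at least $2$, such that $\Area(F_n)/\Vol(F_n)\to0$.
\end{thm}

In \S\ref{background} we describe the earlier work and the sources of the
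methods used here. All the above statements are proved in \S\ref{proofs}.
The examples in \S\ref{final} show that Theorem \ref{cheeger} is sharp up
to the value of $c$, and that the hypotheses of Theorems \ref{amenable}(b)
and \ref{bounded} cannot be omitted.

\section{Cheeger's inequality, and cogrowth of graphs}\label{background}

\noindent
{\bf A. Cheeger's inequality} for simple random walk is the model for
Theorem \ref{cheeger}. If $P$ is the transition matrix of that walk and
$\rho(P)$ its spectral radius, then
$$
\iota(X)^2/2\le1-\rho(P)\le\iota(X)\,.
$$
Estimates of this type go back to {\sc Dodziuk} \cite{Dod} and
{\sc Dodziuk and Kendall} \cite{DK}; for the form above see
{\sc Lyons and Peres} \cite[Thm.~6.7]{LP}. The proof uses that $P$ is
self-adjoint, so that $\rho(P)$ is an operator norm.

For NBRW one has to distinguish $\rho(Q)$ from the spectral radius
$\rho_2(Q_E)\ge\rho(Q)$ of $Q_E$ on $\ell^2(E)$. On the $d$-regular tree,
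for instance, the first is $0$ and the second is $(d-1)^{-1/2}$. Under the
hypotheses of \cite{OW}, the walker can reverse any edge within bounded time
and with probability bounded below, and this is used there to prove that
the two radii coincide. We work with $\rho(Q)$ directly.

\medskip\noindent
{\bf B. Cogrowth.} On a $d$-regular graph, $(d-1)\rho(Q)$ is the growth rate
of the number of non-backtracking walks between two given vertices, known
as the cogrowth rate. Its maximality characterizes amenability, by the work
of {\sc Grigorchuk} \cite{Gri} and {\sc Cohen} \cite{Coh} on groups and of
{\sc Northshield} \cite{No1} on regular graphs; see also {\sc Bartholdi}
\cite{Bar}. More precisely, if $X$ is $d$-regular with $d\ge3$ and
$\rho(P)>2\sqrt{d-1}/d$, then
\begin{equation}\label{formula}
\rho(Q)>\frac1{\sqrt{d-1}}\quad\mbox{and}\quad
d\,\rho(P)=(d-1)\rho(Q)+\frac1{\rho(Q)}\,.
\end{equation}
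{\sc Northshield} \cite{No2} obtained amenability criteria for non-regular
graphs in terms of other cogrowth constants, namely by counting walks in
covers of finite graphs and by using harmonic measure on the covering tree.
{\sc Jaerisch and Matsuzaki} \cite{JM} extended (\ref{formula}) to free
groups with variable edge lengths.

The closest predecessors of the present paper are \cite{OW} and the note
of {\sc Anantharaman} \cite{Ana}. She shows, with quantitative bounds
depending on the maximal degree, that an infinite simple graph with bounded
degrees, all at least $3$, is amenable if and only if $\|Q_E^2\|=1$ on
$\ell^2(E)$. This gives Theorem \ref{amenable}(a) for those graphs, but no
lower bound on $\rho(Q)$. The condition on bare paths appears in the work of
{\sc Hermon} \cite{Her} on the different problem of recurrence of NBRW.

\medskip\noindent
{\bf C. Methods.} The inequality $-\log\rho(Q)\le\ka(X)$ is the easy half
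of Theorem \ref{cheeger}. It follows from the convexity argument of
{\sc Alon, Hoory and Linial} \cite{AHL}, in the weighted form that can be
found in {\sc Eisner and Hoory} \cite{EH}. The other half is a converse: the
best bound which that argument gives on finite subgraphs determines
$-\log\rho(Q)$ up to the usual Cheeger loss.

Its proof borrows several known ideas. We describe a Perron eigenvalue by
relative entropy, as in {\sc Donsker and Varadhan} \cite{DV}. Lemma
\ref{maximal} is a version of Hopf's maximal inequality, with the proof of
{\sc Garsia} \cite{Gar}. Lemma \ref{closing} combines a count of Moore type
with a greedy procedure in the spirit of the Steiner tree algorithm of
{\sc Klein and Ravi} \cite{KR}.

\section{Proofs}\label{proofs}

Subgraphs are finite unless stated otherwise. The letter $C$ denotes
absolute constants, whose value may change from one occurrence to the next.

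\begin{proof}[\bf Proof of Lemma \ref{radius}]
If $X$ is a tree, then all the numbers in question are $0$. Otherwise, let
$X^\circ$ be the (possibly infinite) union of all leafless subgraphs. By
adding connecting paths, one sees that every leafless subgraph lies in a
connected one. Thus $X^\circ$ is connected and contains all cycles, and $X$
arises from $X^\circ$ by attaching disjoint trees, each at a single vertex.
A non-backtracking walk that moves away from $X^\circ$ in one of these trees
can never turn back. All closed non-backtracking walks lie in $X^\circ$.

Let $x^\circ,y^\circ$ be the vertices of $X^\circ$ nearest to $x,y$. With at
most one exception, the non-backtracking walks from $x$ to $y$ are exactly
the concatenations of the geodesic from $x$ to $x^\circ$, a non-backtracking
walk of positive length in $X^\circ$ from $x^\circ$ to $y^\circ$, and the
geodesic from $y^\circ$ to $y$. Hence there are $a>0$ and $n_0$ such that for
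large $n$,
$$
q^{(n)}(x,y)=a\sum q_E^{(n-n_0)}(e,f)\,,
$$
the sum being over the edges of $X^\circ$ with $e^-=x^\circ$ and
$f^+=y^\circ$.

If $X^\circ$ is a cycle of length $\ell$, then both the upper limit and the
supremum in the lemma are the $\ell$-th root of the probability of one full
turn. Otherwise, $X^\circ$ is an increasing union of connected leafless
subgraphs that are not cycles. NBRW on each of these is irreducible
\cite[Lemma 3.2]{OW}, so the restriction of $Q_E$ to $X^\circ$ is an
irreducible non-negative matrix. For such a matrix,
$\limsup_n q_E^{(n)}(e,f)^{1/n}$ does not depend on $e,f$, and by
supermultiplicativity it equals $\sup_n q_E^{(n)}(e,e)^{1/n}$; see
{\sc Seneta} \cite[\S6.1]{Sen}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{cheeger}, upper bound]
Let $H$ be non-empty and leafless, and let $Q_H$ be the restriction of $Q_E$
to $H\times H$. Let $(e_i)$ be NBRW on the graph $H$ itself, started from
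the uniform distribution, which is stationary. By Jensen's inequality,
$$
\frac1{|H|}\sum_{e,f\in H}Q_H^n(e,f)
=\Ex\prod_{i=0}^{n-1}\frac{\deg_H(e_i^+)-1}{\deg(e_i^+)-1}
\ge\exp\Bigl(-n\,\frac{\Alog(H)}{|H|}\Bigr).
$$
So the spectral radius of $Q_H$ is at least $\exp(-\Alog(H)/|H|)$. It is
attained on an irreducible diagonal block, and is therefore at most
$\rho(Q)$ by Lemma \ref{radius}.
\end{proof}

We turn to the lower bound. It is trivial if $X$ is finite ($\ka(X)=0$) or a
tree ($\rho(Q)=0$). Until its proof is complete, we assume that $X$ is
infinite and not a tree, write $\ka=\ka(X)<\infty$, and fix
$s>-\log\rho(Q)$. We shall show that
\begin{equation}\label{goal}
\ka\le C\bigl(s+\sqrt s\,\bigr).
\end{equation}

It is convenient to have a version of the logarithmic area that allows
leaves. For any subgraph $H$, put
$$
W(H)=\sum_{x:\,\deg_H(x)\ge1}\deg_H(x)\log\frac{d_x}{\deg_H(x)}\,.
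$$
Integrating $1/u\le1/(u-1)\le2/u$ from $\deg_H(x)\ge2$ to $d_x$, we find
that
\begin{equation}\label{compare}
W(H)\le\Alog(H)\le2W(H)\quad\mbox{and}\quad\ka\,|H|\le2W(H)
\quad\mbox{for leafless $H$.}
\end{equation}

The plan is as follows. We first construct a probability measure $m$ on $E$
whose level sets $H$ have small $W(H)$ on average. Pruning their leaves
does not increase $W$, but it may destroy almost all edges, since these may
lie on a few long bare paths. The mass that is lost in this way is then
covered by a second family of subgraphs, whose leaves we remove by
\emph{adding} edges.

\bigskip\noindent
{\bf A stationary chain with small entropy.}
For $a,b\ge0$, let $\Phi(a,b)=a\log(a/b)-a+b$, where $\Phi(0,b)=b$, and
$\Phi(a,0)=\infty$ for $a>0$. This function is convex and positively
homogeneous, hence subadditive. For $b>0$ and $z\in\R$ it satisfies the
elementary inequalities
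\begin{equation}\label{phi}
\bigl(\sqrt a-\sqrt b\,\bigr)^2\le\Phi(a,b)\quad\mbox{and}\quad
az\le\Phi(a,b)+b\bigl(\exp(z)-1\bigr).
\end{equation}

\begin{lem}\label{flow}
There is a finitely supported probability measure $\mu$ on the pairs $(e,f)$
with $e\to f$ whose two marginals are the same measure $m$, such that
$m(e)=m(\check e)$ and
\begin{equation}\label{entropy1}
\sum_{e\to f}\Phi\bigl(\mu(e,f),\,m(e)q_E(e,f)\bigr)\le s\,.
\end{equation}
The averages $h(x)=d_x^{-1}\sum_{e^+=x}m(e)$ satisfy $\sum_xd_xh(x)=1$ and
\begin{equation}\label{entropy2}
\sum_{f\in E}\Phi\bigl(m(f),h(f^-)\bigr)
=\sum_{f\in E}\Phi\bigl(m(f),h(f^+)\bigr)\le s\,.
\end{equation}
\end{lem}

\begin{proof}
For a probability measure $\mu$ with equal marginals $m$, the left hand side
of (\ref{entropy1}) is
$$
I(\mu)=\sum\mu\log\mu-\sum m\log m-\sum\mu\log q_E\,,
$$
and it is convex in $\mu$ because $\Phi$ is convex. By Lemma \ref{radius},
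there are $e_0$ and $n$ with $q_E^{(n)}(e_0,e_0)>\exp(-sn)$. Restrict $Q_E$
to the edges on the closed non-backtracking walks of length $n$ through
$e_0$. This gives a finite irreducible matrix with Perron eigenvalue
$\la>\exp(-s)$. Let $\xi,\zeta$ be positive left and right eigenvectors with
$\sum_e\xi(e)\zeta(e)=1$. The measure
$\mu_1(e,f)=\xi(e)q_E(e,f)\zeta(f)/\la$ has both marginals equal to
$\xi\zeta$, and
$$
I(\mu_1)=\sum\mu_1(e,f)\log\frac{\zeta(f)}{\la\,\zeta(e)}=-\log\la<s\,.
$$
Since $q_E(e,f)=q_E(\check f,\check e)$, the measure
$\mu_2(e,f)=\mu_1(\check f,\check e)$ satisfies $I(\mu_2)=I(\mu_1)$. Then
$\mu=(\mu_1+\mu_2)/2$ has a symmetric marginal $m$ and satisfies
(\ref{entropy1}).

Now let $f^-=x$ and
$$
m'(f)=\sum_em(e)q_E(e,f)=\frac{d_xh(x)-m(f)}{d_x-1}\,.
$$
Subadditivity and (\ref{entropy1}) give
$\sum_f\Phi\bigl(m(f),m'(f)\bigr)\le s$. As $h(x)$ is a convex combination of
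$m(f)$ and $m'(f)$, we have
$\Phi\bigl(m(f),h(x)\bigr)\le\Phi\bigl(m(f),m'(f)\bigr)$. This bounds the
first sum in (\ref{entropy2}), and reversal of $f$ turns it into the second.
\end{proof}

We fix these $\mu$, $m$ and $h$. The support of $m$ is a leafless subgraph,
on which $p(e,f)=\mu(e,f)/m(e)$ defines a Markov chain with stationary
distribution $m$.

A \emph{branch vertex} is a vertex with $d_x\ge3$. A \emph{thread} is the
subgraph formed by a non-backtracking walk of positive length between two
(possibly equal) branch vertices, all of whose inner vertices have degree
$2$. If $e\to f$ and $\deg(e^+)=2$, then $\mu(e,f)=m(e)=m(f)=h(e^+)$. Since
$X$ is infinite and connected, it follows that $\supp m$ is an edge-disjoint
union of finitely many threads $\theta$. On each of them $m$ has a constant
value, which we denote by $m_\theta$.

\bigskip\noindent
{\bf Level sets and pruning.}
For $t>0$, let $H_t=\{e\in E:m(e)>t\}$. This is a union of threads.

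\begin{lem}\label{levels}
$\displaystyle\int_0^\infty W(H_t)\,dt\le s+\sqrt{2s}\,.$
\end{lem}

\begin{proof}
Let $h(x)>0$ and $d=d_x$. For $0<u\le d$, let $m_x(u)$ be the
$\lceil u\rceil$-th largest of the numbers $m(e)$ with $e^+=x$. Since
$k\log(d/k)=\int_0^k\bigl(\log(d/u)-1\bigr)du$, the contribution of $x$ to
the integral is
$$
\int_0^dm_x(u)\bigl(\log(d/u)-1\bigr)\,du\,.
$$
Let $0<\delta<1$, and apply the second inequality of (\ref{phi}) with
$a=m_x(u)$, $b=h(x)$ and $z=\delta\bigl(\log(d/u)-1\bigr)$. We have
$$
\int_0^d\bigl(\exp(z)-1\bigr)\,du
=d\Bigl(\frac{\exp(-\delta)}{1-\delta}-1\Bigr)
\le\frac{d\,\delta^2}{2(1-\delta)}\,.
$$
Summing over $x$ and using (\ref{entropy2}), we obtain
$$
\int_0^\infty W(H_t)\,dt\le\frac s\delta+\frac{\delta}{2(1-\delta)}\,.
$$
It remains to choose $\delta$ so that $\delta/(1-\delta)=\sqrt{2s}$.
\end{proof}

We now dismantle $\supp m$, one thread at a time. If the current graph has a
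leaf $x$, which must be a branch vertex, we remove the thread that ends
there and say that it is \emph{pruned at} $x$. If there is no leaf, we remove
a thread with smallest $m_\theta$ and say that it is \emph{cut}. The first
thread is cut. At most one thread is pruned at any given vertex, and the two
ends of a pruned thread are distinct.

Let $b_\theta$ be the value of $m$ on the last thread that was cut, up to and
including the removal of $\theta$. Then $b_\theta\le m_\theta$, with
equality for cut threads, and $b_\theta$ is non-decreasing in the order of
removal. Put $b(e)=b_\theta$ for $e\in\theta$, and $b(e)=0$ outside
$\supp m$.

\begin{lem}\label{pruning}
{\rm (a)} $\displaystyle\ka\sum_{e\in E}b(e)\le2\bigl(s+\sqrt{2s}\,\bigr)$.
\\[4pt]
{\rm (b)} $\displaystyle\sum_\theta
\bigl(\sqrt{m_\theta}-\sqrt{b_\theta}\,\bigr)^2\le49\,s$.
\end{lem}

\begin{proof}
(a) The subgraph $K_t=\{e:b(e)>t\}$ of $H_t$ is either empty or the current
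graph just before a cut. So it is leafless. The threads in
$H_t\setminus K_t$ satisfy $b_\theta<m_\theta$, hence they are pruned. Delete
them from $H_t$ in their order of removal. When it is the turn of a thread
pruned at $x$, what is left of $H_t$ is contained in the current graph of
the dismantling, so that $x$ is one of its leaves. The deletion lowers the
term of $x$ in $W$ by $\log d_x>1$. It raises the term of the other end by
at most $1$, because $k\log(d/k)$ has derivative at least $-1$ on $(0,d]$.
The terms of the inner vertices are $0$ before and after. Therefore
$W(K_t)\le W(H_t)$, and (\ref{compare}) gives $\ka|K_t|\le2W(H_t)$. Now
integrate over $t$ and apply Lemma \ref{levels}.

\smallskip\noindent
(b) Let $g=\sqrt m-\sqrt b$, and let $G^2$ be the sum to be estimated, with
$G\ge0$. For every pruned thread, take its oriented edge that ends at the
vertex where it was pruned, and let $A$ be the set of these edges. Then
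$G^2=\sum_{e\in A}g(e)^2$. If $e\in A$ and $e\to f$, then $f$ was removed
before $e$ or is not in $\supp m$. Thus $b(f)\le b(e)$, and
$$
0\le g(e)\le g(f)+\bigl|\sqrt{m(e)}-\sqrt{h(e^+)}\bigr|
+\bigl|\sqrt{h(f^-)}-\sqrt{m(f)}\bigr|\,.
$$
We take $\ell^2$-norms over these pairs $(e,f)$, with weights $q_E(e,f)$.
The norm of $g(e)$ is $G$. Each of the last two terms has norm at most
$\sqrt s$, by (\ref{phi}), (\ref{entropy2}) and double stochasticity.

Consider a pair with $g(f)>0$. Then $f$ is the first edge of a pruned thread
$\theta$, different from the one pruned at $f^-=e^+$. So $\theta$ was pruned
at its other end, and it determines $f$ and $e$. As $q_E(e,f)\le1/2$, the
norm of $g(f)$ is at most $G/\sqrt2$. Thus $G\le G/\sqrt2+2\sqrt s$, whence
$G\le7\sqrt s$.
\end{proof}

Call a thread of $\supp m$ \emph{fragile} if $b_\theta\le m_\theta/4$, and
let $D\subset E$ be the union of the fragile threads. Outside $D$ we have
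$m\le4b$. So Lemma \ref{pruning} yields
\begin{equation}\label{fragile}
\ka\,\bigl(1-m(D)\bigr)\le8\bigl(s+\sqrt{2s}\,\bigr)\quad\mbox{and}\quad
\sum_{\theta\ \rm fragile}m_\theta\le196\,s\,.
\end{equation}
The last sum ignores the lengths of the threads, and $m(D)$ may well be
close to $1$. It remains to bound $\ka\,m(D)$.

\bigskip\noindent
{\bf Good vertices.}
Put $L(x)=\log(d_x-1)$ and $\ep=1/200$. For $(e,f)\in\supp\mu$, consider the
three numbers
$$
a(e,f)=\Bigl|\log\frac{p(e,f)}{q_E(e,f)}\Bigr|\,,\quad
a^-(f)=\Bigl|\log\frac{m(f)}{h(f^-)}\Bigr|\,,\quad
a^+(f)=\Bigl|\log\frac{m(f)}{h(f^+)}\Bigr|\,.
$$
The first two vanish unless $f^-$ is a branch vertex, and the third vanishes
unless $f^+$ is a branch vertex. Let $Y(e,f)$ be the sum of those among the
three that exceed $\ep$. If $u=\log(\alpha/\beta)$ and $|u|>\ep$, then
$$
\alpha|u|\le C\alpha\bigl(u-1+\exp(-u)\bigr)=C\,\Phi(\alpha,\beta)\,.
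$$
Hence (\ref{entropy1}) and (\ref{entropy2}) imply that
\begin{equation}\label{Y}
\sum\mu(e,f)\,Y(e,f)\le Cs\,.
\end{equation}

Define functions on $\supp m$ by $v_0=0$ and
$$
v_{n+1}(e)=\max\Bigl\{0,\ \sum_fp(e,f)\bigl(Y(e,f)+v_n(f)\bigr)
-\ep L(e^+)\Bigr\}.
$$
They increase with $n$. An edge $e\in\supp m$ is \emph{good} if $v_n(e)=0$
for all $n$. A vertex is \emph{good} if it is a branch vertex and the
terminal vertex of some good edge.

Let $(e_i)$ be the Markov chain with transition probabilities $p$ and
$e_0=e$. By induction on $n$, the expectation of
$\sum_{i<\tau}\bigl(Y(e_i,e_{i+1})-\ep L(e_i^+)\bigr)$ is at most $v_n(e)$
for every stopping time $\tau\le n$. Thus, if $e$ is good and $\tau$ is a
bounded stopping time, then
\begin{equation}\label{stopping}
\Ex\sum_{i<\tau}Y(e_i,e_{i+1})\le\ep\,\Ex\sum_{i<\tau}L(e_i^+)\,.
\end{equation}

\begin{lem}\label{maximal}
$\displaystyle\sum_{x\ \rm not\ good}d_x\,h(x)\,L(x)\le Cs\,.$
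\end{lem}

\begin{proof}
Let $B$ be the set of edges of $\supp m$ that are not good. It is finite, so
$B=\{v_{n+1}>0\}$ for large $n$. Multiply the recursion by $m(e)$ and sum over
$e\in B$. Since $m$ is stationary,
$$
\sum m\,v_n\le\sum m\,v_{n+1}
\le\sum\mu\,Y+\sum m\,v_n-\ep\sum_{e\in B}m(e)L(e^+)\,.
$$
By (\ref{Y}), we get $\sum_{e\in B}m(e)L(e^+)\le Cs$. If $x$ is not good,
then either $L(x)=0$ or all edges of $\supp m$ that end at $x$ are in $B$.
\end{proof}

From a good vertex there start exponentially many walks along which $h$
changes slowly.

\begin{lem}\label{growth}
Let $x$ be a good vertex, $f$ an edge with $f^-=x$, and $r\ge L(x)$. There is
a finite set $\Ga$ of non-backtracking walks of positive length in
$\supp m$, starting at $x$ with an edge different from $f$, with the
following properties.
\begin{itemize}
\item[(a)] If $x=x_0,\dots,x_n$ are the vertices of a walk in $\Ga$, then
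$$
L(x_0)+\dots+L(x_{n-1})\le r\quad\mbox{and}\quad
\bigl|\log\bigl(h(x_n)/h(x)\bigr)\bigr|\le r/10\,.
$$
\item[(b)] If $\gamma^+$ denotes the terminal vertex of $\gamma$, then
$$
\sum_{\gamma\in\Ga}\deg(\gamma^+)\ge\tfrac18\exp(9r/10)\,.
$$
\end{itemize}
\end{lem}

\begin{proof}
Start the chain $(e_i)$ at a good edge $e_0$ ending at $x$, and put
$x_i=e_i^+$. Let $\tau$ be the first $n$ with $L(x_0)+\dots+L(x_n)>r$. Then
$\tau\ge1$, and $\tau$ is bounded because $\supp m$ consists of finitely many
threads. By (\ref{stopping}) and Markov's inequality, the probability that
$\sum_{i<\tau}Y(e_i,e_{i+1})>8\ep r$ is at most $1/8$.

We also have $p(e_0,f)\le3/4$. Otherwise
$a(e_0,f)>L(x)-\log(4/3)\ge L(x)/2>\ep$, so that
$p(e_0,f)Y(e_0,f)>3L(x)/8$, contrary to $v_1(e_0)=0$.

Let $\Ga$ be the set of those possible values of $(e_1,\dots,e_\tau)$ for
which $e_1\ne f$ and $\sum_{i<\tau}Y(e_i,e_{i+1})\le8\ep r$. It has
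probability at least $1/8$. Consider a walk in $\Ga$. There are at most
$r/\log2$ indices $0\le i<\tau$ for which $x_i$ is a branch vertex. The same
holds for $0<i\le\tau$, since $x_0$ and $x_\tau$ are both branch vertices.
Consequently
$$
\sum_{i<\tau}\bigl(a(e_i,e_{i+1})+a^-(e_{i+1})+a^+(e_{i+1})\bigr)
\le8\ep r+\frac{3\ep r}{\log2}\le\frac r{10}\,.
$$
This proves (a). It also shows that the probability of the walk is at most
$$
\exp\Bigl(\frac r{10}-\sum_{i<\tau}L(x_i)\Bigr)
\le\exp\Bigl(-\frac{9r}{10}+L(x_\tau)\Bigr)
\le\deg(x_\tau)\exp\Bigl(-\frac{9r}{10}\Bigr).
$$
Summation over $\Ga$ gives (b).
\end{proof}

\bigskip\noindent
{\bf Closing up leaves.}
For $0\le k\le d$, let $w(k,d)=k+k\log(d/k)$, with $w(0,d)=0$. Define
$$
W^+(H)=\sum_{x:\,d_x\ge3}w\bigl(\deg_H(x),d_x\bigr).
$$
As $w$ is increasing and concave in $k$, we have
$W^+(H\cup H')\le W^+(H)+W^+(H')$. If $H$ is leafless, then vertices of
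degree $2$ do not contribute to $W(H)$, so that $W(H)\le W^+(H)$. For a
branch vertex $x$, an integer $0\le k\le d_x$ and $\la\in\R$,
\begin{equation}\label{w}
w(k,d_x)\le4k\,L(x)\quad\mbox{and}\quad
w(k,d_x)\le k\la+d_x\exp(-\la)\,.
\end{equation}
The first inequality comes from $1+\log d\le4\log(d-1)$ for $d\ge3$, and the
second from maximizing $k+k\log(d_x/k)-k\la$ over $k>0$. For a walk $\gamma$
with vertices $x_0,\dots,x_n$, write $L(\gamma)=L(x_0)+\dots+L(x_n)$. By
(\ref{w}), the subgraph formed by $\gamma$ has $W^+\le8L(\gamma)$.

For $t>0$ and vertices with $h(x)>0$, let
$$
\eta_t(x)=\bigl|\log\bigl(h(x)/t\bigr)\bigr|\quad\mbox{and}\quad
N_t=\sum_{x:\,h(x)>0}d_x\exp\bigl(-2\eta_t(x)\bigr).
$$
Write $2^{\Z}=\{2^j:j\in\Z\}$. Summing two geometric series for each $x$, we
get
\begin{equation}\label{scales}
\sum_{t\in2^{\Z}}t\,N_t\le4\sum_xd_xh(x)=4\,.
\end{equation}

\begin{lem}\label{closing}
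Let $t>0$ and $R\ge1$, and let $S$ be a subgraph all of whose leaves are
good. Then $S$ is contained in a leafless subgraph $S'$ with
$$
W^+(S')\le C\Bigl(W^+(S)+\sum_{x\ {\rm leaf\ of}\ S}\bigl(R+\eta_t(x)\bigr)
+N_t\exp(-R/2)\Bigr).
$$
\end{lem}

\begin{proof}
We enlarge $S$ in rounds, labelled $r=R,R+1,\dots$. A \emph{move} in round
$r$ adds edges to the current graph in such a way that no new leaf arises,
some number $j\ge1$ of leaves cease to be leaves, and $W^+$ grows by at most
$48rj$. In each round we make moves as long as possible. Call a leaf $x$
\emph{ready} in round $r$ if $L(x)\le r$ and $\eta_t(x)\le r/10$. We claim
that
\begin{equation}\label{ready}
\mbox{at most $8N_t\exp(-r/2)$ ready leaves remain at the end of round $r$.}
\end{equation}
Let $H$ be the graph at that moment. An \emph{exit} is a non-backtracking
walk of length $\ge0$ that starts at a leaf of $H$ and whose first edge, if
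there is one, is not in $H$.

\smallskip\noindent
(i) \emph{Two distinct exits $\gamma,\gamma'$ with
$L(\gamma),L(\gamma')\le3r$ have distinct terminal vertices.}

Suppose otherwise, and delete their longest common final segment. What
remains are two distinct exits with a common terminal vertex $y$. Either
their last edges are different, or exactly one of them has length $0$, in
which case $y$ is already a vertex of $H$. Adding both to $H$ therefore
creates no new leaf, and at least one of their initial vertices ceases to be
a leaf. The increase of $W^+$ is at most $48r$. This would be a move, a
contradiction.

\smallskip
For each ready leaf $x$, let $\Ga_x$ be the set of walks given by Lemma
\ref{growth}, with $f$ the edge of $H$ that starts at $x$. These walks are
exits. Call a vertex $y$ \emph{large} if $L(y)>2r$.

\smallskip\noindent
(ii) \emph{If $y$ is large, then the number $k$ of ready leaves $x$ for which
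some walk of $\Ga_x$ ends at $y$ is less than $d_y\exp(-r)$.}

Suppose that $k\ge d_y\exp(-r)$. Then $k>\exp(r)>2$. Choose one such walk for
each of these leaves. Their last edges are distinct, as we see by applying
(i) to the walks with the last edge deleted. By Lemma \ref{growth}(a), none
of them visits $y$ earlier, so $y$ has degree $k$ in their union. Adding this
union to $H$ creates no new leaf and removes at least $k$ leaves. The
increase of $W^+$ is at most
$$
8rk+w(k,d_y)\le8rk+k(1+r)\le10rk\,.
$$
Again this would be a move.

\smallskip
All walks in the sets $\Ga_x$ end in $Z=\{y:h(y)>0,\ \eta_t(y)\le r/5\}$, and
$\Vol(Z)\le N_t\exp(2r/5)$. Let $Z_1$ be the set of large vertices in $Z$. By
(ii), at most $\exp(-r)\Vol(Z_1)$ ready leaves have a walk ending in $Z_1$.
The walks of all other ready leaves satisfy $L(\gamma)\le3r$, so by (i) their
terminal vertices are all distinct. By Lemma \ref{growth}(b), there are at
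most $8\exp(-9r/10)\Vol(Z\setminus Z_1)$ of these other leaves. Adding the two
bounds proves (\ref{ready}).

For large $r$, all leaves are ready and the bound in (\ref{ready}) is less
than $1$. So we arrive at a leafless graph $S'$. We charge $48r$ to each leaf
that disappears in round $r$, and note that $r-R$ is the number of rounds
which it has survived. A leaf $x$ fails to be ready in at most
$L(x)+10\eta_t(x)$ rounds. Survivals of ready leaves are counted by
(\ref{ready}). Therefore
$$
\frac{W^+(S')-W^+(S)}{48}
\le\sum_{x\ {\rm leaf\ of}\ S}\bigl(R+L(x)+10\eta_t(x)\bigr)
+8N_t\sum_{i\ge0}\exp\Bigl(-\frac{R+i}2\Bigr).
$$
Finally, the sum of $L(x)$ over the leaves of $S$ is at most $W^+(S)$, because
$L(x)\le w(1,d_x)$.
\end{proof}

We can now deal with the fragile threads.

\begin{pro}\label{cover}
For every $R\ge1$,
$$
\ka\,m(D)\le C\bigl(sR+\exp(-R/2)\bigr).
$$
\end{pro}

\begin{proof}
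Having equal marginals, $\mu$ is a circulation on the digraph with vertex set
$E$ and arcs $e\to f$. So it is a positive linear combination of finitely
many directed cycles. This gives closed non-backtracking walks in $X$, none of
which repeats an oriented edge, together with positive weights, such that the
walks through any $e\in E$ have total weight $m(e)$.

Split these walks at each passage through a good vertex. Every resulting
\emph{piece} $\si$ inherits a weight $\varphi(\si)$. It is either a closed
non-backtracking walk without good vertices, or a walk with two good
\emph{ends} and no good inner vertex. In both cases it is a concatenation of
threads. From now on we keep only the pieces that contain an edge of $D$.
Then
\begin{equation}\label{weights}
\sum_{\si\ni e}\varphi(\si)\le m(e)\quad\mbox{for all $e\in E$,}\quad
\mbox{with equality for $e\in D$.}
\end{equation}
Here $\si\ni e$ means that $\si$ traverses $e$ in the given orientation. Put
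$$
\Lambda(\si)=\sum_{f\in\si:\ f^+\ \rm not\ good}L(f^+)\quad\mbox{and}\quad
V(\si)=\sum_{f\in\si}\bigl(a^-(f)+a^+(f)\bigr).
$$
We assert that
\begin{equation}\label{pieces}
\sum_\si\varphi(\si)\bigl(1+\Lambda(\si)+V(\si)\bigr)\le Cs\,.
\end{equation}
Indeed, each piece traverses some fragile thread in one of its two
directions, so $\sum\varphi(\si)\le392\,s$ by (\ref{fragile}). Lemma
\ref{maximal} and (\ref{weights}) give $\sum\varphi(\si)\Lambda(\si)\le Cs$.
The terms $a^\pm(f)$ that exceed $\ep$ contribute at most $Cs$, by (\ref{Y}).
The remaining non-zero terms of $V(\si)$ occur at the ends of $\si$ or at
passages through branch vertices that are not good. Their sum is at most
$\ep\bigl(2+2\Lambda(\si)/\log2\bigr)$. This proves (\ref{pieces}).

The \emph{scale} of $\si$ is the smallest $t\in2^{\Z}$ with $t\ge m(e)$ for
all $e\in\si$. If $\si$ has scale $t$, then $\varphi(\si)\le t$, and
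telescoping along $\si$ shows that
\begin{equation}\label{ends}
\eta_t(x)\le\log2+V(\si)\quad\mbox{for each end $x$ of $\si$.}
\end{equation}

Fix $t\in2^{\Z}$. Select each piece of scale $t$ independently with
probability $\varphi(\si)/t$, and let $S_t$ be the subgraph formed by the
selected pieces. Its leaves are ends of selected pieces, hence good. By the
first inequality of (\ref{w}), the vertices that are not good contribute at
most $8\sum_{\si\ \rm selected}\Lambda(\si)$ to $W^+(S_t)$. At a good vertex
$x$, the degree in $S_t$ is at most the number of ends of selected pieces at
$x$, counted with multiplicity. Here we use the second inequality of
(\ref{w}) with $\la=R+2\eta_t(x)$. In view of (\ref{ends}), this gives
$$
W^+(S_t)\le C\sum_{\si\ \rm selected}\bigl(R+\Lambda(\si)+V(\si)\bigr)
+N_t\exp(-R)\,.
$$
Let $S_t'\supset S_t$ be the leafless graph of Lemma \ref{closing}. By
(\ref{compare}) and once more (\ref{ends}),
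$$
\ka\,|S_t|\le2W^+(S_t')
\le C\sum_{\si\ \rm selected}\bigl(R+\Lambda(\si)+V(\si)\bigr)
+CN_t\exp(-R/2)\,.
$$
We take expectations, multiply by $t$ and sum over all scales. Then
(\ref{pieces}) and (\ref{scales}) yield
$$
\ka\sum_{t\in2^{\Z}}t\,\Ex|S_t|\le C\bigl(sR+\exp(-R/2)\bigr).
$$

To bound the left hand side from below, let $e\in D$, and let $\la_t(e)$ be
the sum of $\varphi(\si)/t$ over the pieces $\si\ni e$ of scale $t$. If there
is such a piece, then $t\ge m(e)$. Thus (\ref{weights}) shows that
$\la_t(e)\le1$ and $\sum_tt\,\la_t(e)=m(e)$. The probability that $e\in S_t$
is at least $1-\exp\bigl(-\la_t(e)\bigr)\ge\la_t(e)/2$. Hence
$\sum_tt\,\Ex|S_t|\ge m(D)/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{cheeger}, lower bound]
In Proposition \ref{cover}, choose $R=1+\max\{0,\log(1/s)\}$. Then
$sR\le s+\sqrt s$ and $\exp(-R/2)\le\sqrt s$. Adding the first inequality of
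(\ref{fragile}), we obtain (\ref{goal}). It follows that $s\ge\ka/(2C)$ or
$s\ge\ka^2/(2C)^2$. Now let $s$ decrease to $-\log\rho(Q)$.
\end{proof}

The other two theorems follow by comparing isoperimetric constants. We drop
the temporary assumptions on $X$. The bounds $W\le\Alog\le2W$ of
(\ref{compare}) hold in every graph. Since $k\log(d/k)\le d-k$, they show that
if the subgraph $H$ induced by a finite set $F$ is leafless, then
\begin{equation}\label{induced}
\Alog(H)\le2\,\Area(F)\quad\mbox{and}\quad|H|=\Vol(F)-\Area(F)\,.
\end{equation}

\begin{lem}\label{iota}
One has always $\ka(X)\ge\iota(X)/4$.
\end{lem}

\begin{proof}
Let $H$ be leafless, and write $k_x=\deg_H(x)$. Put
$F=\{x:k_x\ge d_x/2\}$, $\alpha=\sum_{x\in F}(d_x-k_x)$ and
$\beta=\sum_{x\notin F}k_x$. From $k\log(d/k)\ge k(d-k)/d$ we get
$\alpha+\beta\le2W(H)$. An edge between $F$ and its complement is counted in
$\beta$ if it belongs to $H$, and in $\alpha$ otherwise. So
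$\Area(F)\le\alpha+\beta$. Since $|H|\le\Vol(F)+\beta$ and $\iota(X)\le1$,
\[
\iota(X)\,|H|\le\alpha+2\beta\le4W(H)\le4\,\Alog(H)\,.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{amenable}]
Statement (a) follows from Theorem \ref{cheeger} and Lemma \ref{iota}.

For (b), let $X$ be amenable, and suppose that each bare path has at most
$\ell$ vertices. We have to show that $\ka(X)=0$, and may assume that $X$ is
infinite. Given a finite set $F$, delete, one at a time, vertices that have
degree at most $1$ in the subgraph induced by the current set. Let $F^\circ$
be what remains when no such vertex is left. Deleting $x$ lowers the area by
at least $d_x-2$, whence
$$
\Area(F^\circ)+\sum_{x\in F\setminus F^\circ}(d_x-2)\le\Area(F)\,.
$$
Split $F\setminus F^\circ$ into the set $U_3$ of its branch vertices and the
set $U_2$ of its vertices of degree $2$. Then $\Vol(U_3)\le3\,\Area(F)$. The
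components of $U_2$ are bare paths, each with volume at most $2\ell$ and area
$2$. Therefore
$$
\Vol(U_2)\le\ell\,\Area(U_2)
\le\ell\bigl(\Area(F)+\Area(F^\circ)+\Vol(U_3)\bigr)\le5\ell\,\Area(F)\,.
$$
By (\ref{induced}), the leafless subgraph $H$ induced by $F^\circ$ satisfies
$$
\Alog(H)\le2\,\Area(F)\quad\mbox{and}\quad
|H|\ge\Vol(F)-(5\ell+4)\Area(F)\,.
$$
As $\Area(F)/\Vol(F)$ can be arbitrarily small, $\ka(X)=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{bounded}]
If sets $F_n$ as in the theorem exist, then $\ka(X)=0$ by (\ref{induced}).
Conversely, let all degrees be at most $M$, and let $H$ be non-empty and
leafless with vertex set $F$. Then $F$ induces a subgraph with all degrees at
least $2$, and $\Vol(F)\ge|H|$. Using $k\log(d/k)\ge k(d-k)/d$ again, we get
$$
\Area(F)\le\sum_{x\in F}\bigl(d_x-\deg_H(x)\bigr)\le M\,W(H)\le M\,\Alog(H)\,.
$$
So $\ka(X)=0$ implies that such sets exist. Theorem \ref{cheeger} completes
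the proof.
\end{proof}

\section{Final remarks and examples}\label{final}

\noindent{\bf A.} The upper bound in Theorem \ref{cheeger} is attained. Take a
finite, connected $k$-regular graph $H$ with $k\ge2$, and attach trees so as
to obtain a $d$-regular graph $X$ with $d>k$. All closed non-backtracking
walks lie in $H$, and the row sums of $Q_H$ are $(k-1)/(d-1)$. Therefore
$$
-\log\rho(Q)=\log\frac{d-1}{k-1}=\frac{\Alog(H)}{|H|}=\ka(X)\,.
$$
These values are dense in $(0,\infty)$. In particular, the lower bound has
the correct order for large $\ka(X)$. The next example shows that it has the
correct order for small $\ka(X)$ as well. We have not determined the best
value of $c$.

\begin{exa}
Replace each edge of the $4$-regular tree by a path of length $n$, and attach
a loop to each new vertex. The resulting graph $X_n$ is $4$-regular. A finite
connected set that contains $j$ of the original vertices has area $2j+2$ and
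at most $n(4j+1)$ elements. Thus $\iota(X_n)\ge1/(8n)$, and
$\ka(X_n)\ge1/(32n)$ by Lemma \ref{iota}.

Let $o$ be an original vertex. The function
$\max\{0,n-\operatorname{dist}(o,\cdot)\}$ has Dirichlet sum $4n$, and its
squared norm in $\ell^2(X_n,\deg)$ is at least $4n^3/3$. So
$1-\rho(P)\le3/n^2$. For large $n$, formula (\ref{formula}) applies and gives
$$
1-\rho(Q)\le\bigl(1-\rho(Q)\bigr)\Bigl(3-\frac1{\rho(Q)}\Bigr)
=4\bigl(1-\rho(P)\bigr)\le\frac{12}{n^2}\,.
$$
Hence $-\log\rho(Q)\le C\,\ka(X_n)^2$, while $\ka(X_n)\to0$ by Theorem
\ref{cheeger}.
\end{exa}

\smallskip\noindent
{\bf B.} The two-sided infinite path is amenable and has $\rho(Q)=0$, so
Theorem \ref{amenable}(b) needs some hypothesis. Bounded degrees and
irreducibility of $Q_E$ are not enough.

\begin{exa}
Fix a root in the $3$-regular tree, and call the distance from the root the
level of a vertex. Let $X_0$ be obtained by attaching a loop to every vertex
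on the levels $2^j$, $j\ge1$. Then $\iota(X_0)\ge1/5$. For each $j$, choose
one edge $e_j$ between the levels $2^j$ and $2^j+1$, and replace it by a path
of length $2^j$. The new graph $X$ is amenable and has degrees at most $5$.
Each of its edges is a loop or lies on a path between two loops, so $Q_E$ is
irreducible by the proof of Lemma \ref{radius}.

A leafless subgraph $H$ of $X$ is the subdivision of a leafless subgraph
$H_0$ of $X_0$ with the same logarithmic area. If $H_0$ contains $e_j$, then
it contains a path of length $2^j$ from level $2^j$ to level $2^{j+1}$. These
paths are edge-disjoint, whence $|H|\le2|H_0|$. Thus
$\ka(X)\ge\ka(X_0)/2\ge1/40$, and $\rho(Q)<1$.
\end{exa}

In this example $\rho_2(Q_E)=1$, since the long bare paths force
$\|Q_E^n\|=1$ for all $n$. Furthermore, attaching a loop to every vertex of
$X$ leaves the metric unchanged and produces a graph with $\rho(Q)=1$. So the
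property $\rho(Q)=1$ is not invariant under rough isometries, even among
graphs with bounded degrees and irreducible NBRW.

\smallskip\noindent
{\bf C.} Theorem \ref{bounded} fails without the degree bound. This is the
reason for the logarithm in Definition \ref{kappa}.

\begin{exa}
Let $T$ be a locally finite tree with all degrees at least $3$ that has a
vertex $x_n$ of degree $n$ for each $n\ge3$. Obtain $X$ by attaching a cycle
of length $n$ at each $x_n$. The $n$-th cycle has $2n$ oriented edges and
logarithmic area $2\log(n+1)$. Therefore $\ka(X)=0$ and $\rho(Q)=1$.

Now let $F$ be a finite set that induces a subgraph with all degrees at
least $2$. If it meets the $n$-th cycle, then it contains $x_n$. With
$\nu=\sum_{x\in F\cap T}\deg_T(x)$, we thus have $\Vol(F)\le3\nu$, while
$\Area(F)\ge\sum_{x\in F\cap T}\bigl(\deg_T(x)-2\bigr)\ge\nu/3$. Hence
$\Area(F)\ge\Vol(F)/9$ for all such sets.
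\end{exa}

\begin{thebibliography}{99}

\bibitem{AHL} Alon, N., Hoory, S., and Linial, N.: \emph{The Moore bound for
irregular graphs,} Graphs Combin. {\bf 18} (2002) 53--57.

\bibitem{Ana} Anantharaman, N.: \emph{Some relations between the spectra of
simple and non-backtracking random walks,} arXiv:1703.03852.

\bibitem{Bar} Bartholdi, L.: \emph{Counting paths in graphs,} Enseign. Math.
{\bf 45} (1999) 83--131.

\bibitem{Coh} Cohen, J. M.: \emph{Cogrowth and amenability of discrete
groups,} J. Funct. Anal. {\bf 48} (1982) 301--309.

\bibitem{Dod} Dodziuk, J.: \emph{Difference equations, isoperimetric
inequality and transience of certain random walks,} Trans. Amer. Math. Soc.
{\bf 284} (1984) 787--794.

\bibitem{DK} Dodziuk, J., and Kendall, W. S.: \emph{Combinatorial Laplacians
and isoperimetric inequality,} in: From Local Times to Global Geometry,
Control and Physics, Pitman Res. Notes Math. Ser. {\bf 150} (1986) 68--74.

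\bibitem{DV} Donsker, M. D., and Varadhan, S. R. S.: \emph{On a variational
formula for the principal eigenvalue for operators with maximum principle,}
Proc. Nat. Acad. Sci. USA {\bf 72} (1975) 780--783.

\bibitem{EH} Eisner, I., and Hoory, S.: \emph{Entropy and the growth rate of
universal covering trees,} arXiv:2410.10337.

\bibitem{Gar} Garsia, A. M.: \emph{A simple proof of E. Hopf's maximal ergodic
theorem,} J. Math. Mech. {\bf 14} (1965) 381--382.

\bibitem{Gri} Grigorchuk, R. I.: \emph{Symmetrical random walks on discrete
groups,} in: Multicomponent Random Systems, Dekker, New York (1980) 285--325.

\bibitem{Her} Hermon, J.: \emph{Reversibility of the non-backtracking random
walk,} Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 55} (2019) 2295--2319.

\bibitem{JM} Jaerisch, J., and Matsuzaki, K.: \emph{Weighted cogrowth formula
for free groups,} Groups Geom. Dyn. {\bf 14} (2020) 349--368.

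\bibitem{KR} Klein, P., and Ravi, R.: \emph{A nearly best-possible
approximation algorithm for node-weighted Steiner trees,} J. Algorithms
{\bf 19} (1995) 104--115.

\bibitem{LP} Lyons, R., and Peres, Y.: \emph{Probability on Trees and
Networks,} Cambridge Univ. Press, New York, 2016.

\bibitem{No1} Northshield, S.: \emph{Cogrowth of regular graphs,} Proc. Amer.
Math. Soc. {\bf 116} (1992) 203--205.

\bibitem{No2} Northshield, S.: \emph{Cogrowth of arbitrary graphs,} in: Random
Walks and Geometry, de Gruyter, Berlin, 2004.

\bibitem{OW} Ortner, R., and Woess, W.: \emph{Non-backtracking random walks
and cogrowth of graphs,} Canad. J. Math. {\bf 59} (2007) 828--844. Statement
numbers refer to arXiv:math/0403414.

\bibitem{Sen} Seneta, E.: \emph{Non-negative Matrices and Markov Chains,}
2nd ed., Springer, New York, 1981.

\end{thebibliography}

\end{document}
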